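\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cprod}{\mathbin{\square}}
\newcommand{\paf}{pivot$\wedge$face}
\newcommand{\pof}{pivot$\vee$face}

\title[Listing spanning trees by pivot-exchanges]{Listing spanning trees by pivot-exchanges: prescribed ends and common faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the spanning trees of any 2-connected simple graph with $n$ vertices and at least $n+2$ edges can be listed so that each step exchanges two edges with a common end vertex, where the first and the last tree may both be chosen arbitrarily.
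This remains true if one vertex of degree at least~3 is barred from being the common end vertex, and then the bound $n+2$ is best possible.
For plane graphs, we also require that the two exchanged edges lie on a common face.
We construct such listings for all plane series-parallel graphs, and so for all outerplane graphs.
If all inner faces of a plane graph are triangles, we construct them with arbitrary first and last tree.
\end{abstract}

\maketitle

\section{Introduction}

Throughout this paper, a \emph{graph} is simple, while a \emph{multigraph} may have parallel edges but no loops.
An \emph{edge exchange} $\{e,f\}$ turns a spanning tree~$T$ into another spanning tree $T-e+f$.
A \emph{Gray code} for a given type of exchanges lists every spanning tree exactly once, and passes from each tree to the next by an exchange of that type.
It is a Hamilton path in the \emph{flip graph}, whose vertices are the spanning trees and whose edges are the permitted exchanges.

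If all exchanges are permitted, the flip graph is well understood.
Cummins~\cite{Cum} found Hamilton cycles in it, and Holzmann and Harary~\cite{HH} extended his result to matroids.
By a theorem of Naddef and Pulleyblank~\cite{NP}, it is a hypercube or it is \emph{Hamilton-connected}, which means that any two distinct vertices are the ends of a Hamilton path.
We ask how much of this survives when the two exchanged edges have to be close to each other.

\subsection{The pivot-exchange property}

An exchange $\{e,f\}$ is a \emph{pivot-exchange at~$v$} if $v$ is an end of both $e$ and~$f$.
We write $\cP(G)$ for the flip graph of~$G$ under pivot-exchanges.
Cameron, Grubb and Sawada~\cite{CGS} asked whether $\cP(G)$ always has a Hamilton path, and showed that it does for fans.
Behrooznia and M\"utze~\cite[Thm.~7]{BM} proved that for outerplane triangulations there is a Hamilton path starting at any given tree.

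Very recently, Chen~\cite{Che} solved Knuth's more general problem on arborescences of directed graphs \cite[Sec.~7.2.1.6, Ex.~102]{Knu}.
Consequently, $\cP(G)$ has a Hamilton path for every connected~$G$.
In Chen's theorem the first tree can be required to contain a given path from the root.
It cannot be chosen arbitrarily, and there is no control over the last tree.
The result of Naddef and Pulleyblank suggests the following question.

\begin{problem}\label{prob:hc}
For which graphs $G$ is $\cP(G)$ Hamilton-connected?
\end{problem}

\subsection{The face-exchange property}

In a plane graph, a \emph{face-exchange} is one whose two edges lie on a common face~\cite{MMW}.
A \emph{\paf{}-exchange} has both the pivot and the face property, and a \emph{\pof{}-exchange} has at least one of them.
Behrooznia and M\"utze~\cite[Thm.~8]{BM} constructed \pof{}-exchange Gray codes for outerplane graphs, and they asked about both notions for general plane graphs.
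Chen's theorem answers the question for the weaker notion, but not for the stronger one.

\begin{problem}[{\cite[Problem~5]{BM}}]\label{prob:paf}
Is there a \paf{}-exchange Gray code for every connected plane graph?
\end{problem}

Such Gray codes are known for fans~\cite{CGS,MMW}, and they were found by computer for outerplane graphs with at most six vertices~\cite{BM}.
Chen's theorem, applied to the graph or its dual, also provides them if all degrees are at most~3 or all inner faces are triangles.
In these two cases one of the two conditions comes for free.

\subsection{Our results}

Our first result solves Problem~\ref{prob:hc} for all graphs whose blocks are not all extremely sparse.

\begin{theorem}\label{thm:hc}
Let $G$ be a 2-connected graph with $n$ vertices and at least $n+2$ edges, and let $r$ be a vertex of degree at least~3.
For any two distinct spanning trees $T$ and~$T'$ of~$G$, there is a Gray code that starts with~$T$, ends with~$T'$, and uses only pivot-exchanges at vertices other than~$r$.
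\end{theorem}

The 2-connected graphs with fewer edges are the cycles and the \emph{theta graphs}, which consist of three internally disjoint paths between two vertices.
If $G$ is a cycle, then so is~$\cP(G)$.
For every theta graph the conclusion of Theorem~\ref{thm:hc} fails, because forbidding the pivot-exchanges at~$r$ creates vertices of degree~2 in the flip graph (see the proof of Lemma~\ref{lem:theta}).

\begin{corollary}\label{cor:blocks}
If a connected graph $G$ has a block that is not an edge, a cycle or a theta graph, then $\cP(G)$ is Hamilton-connected.
This applies to every connected graph of minimum degree at least~3.
\end{corollary}

The forbidden vertex is useful for Problem~\ref{prob:paf}, as it can represent the outer face in the dual graph.

\begin{corollary}\label{cor:triang}
Let $G$ be a connected plane graph in which every inner face is a triangle.
Any two distinct spanning trees of~$G$ are the first and the last tree of a \paf{}-exchange Gray code.
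\end{corollary}

Our second main result allows arbitrary degrees and face lengths.
A multigraph is \emph{series-parallel} if it has no $K_4$-minor.

\begin{theorem}\label{thm:sp}
Every connected plane series-parallel multigraph, in particular every connected outerplane graph, has a \paf{}-exchange Gray code.
\end{theorem}

Compared with the two main theorems of~\cite{BM}, Corollary~\ref{cor:triang} allows interior vertices, adds the face condition, and prescribes the last tree.
Theorem~\ref{thm:sp} replaces `or' by `and', for a larger class of graphs and for every embedding.

\begin{remark}
Problem~\ref{prob:paf} remains open for general plane graphs, and Theorem~\ref{thm:sp} does not allow the first tree to be prescribed.
Our constructions are recursive.
Unlike those of~\cite{BM}, they do not come from a greedy algorithm, and we make no claim about genlex order or running time.
\end{remark}

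\subsection{Related work}

Efficient pivot-exchange Gray codes are known for complete graphs~\cite{LWLI} and for some further classes~\cite{LW}.
Bonamy, Hoffmann, Legrand-Duchesne and Rote~\cite{BHLR} treated arborescences of tournaments.
Like \cite{BHLR,Che}, we delete and contract edges at a root, and we handle parallel edges by doubling a part of the flip graph.
Joining the listings for a deletion and a contraction along a 4-cycle is a classical device; see~\cite{HH}.
The simultaneous recursion for trees and two-component forests of series-parallel networks appears, for unrestricted exchanges, in the work of Smith~\cite{Smi} and Knuth~\cite[Sec.~7.2.1.6]{Knu}.
The proof of Theorem~\ref{thm:sp} also uses results of Kauffman~\cite{Kau}, Propp~\cite{Pro}, and Pruesse and Ruskey~\cite{PR}, which are stated in Section~\ref{sec:even}.

\subsection{Outline of this paper}

Section~\ref{sec:hc} contains the proofs of Theorem~\ref{thm:hc} and its corollaries.
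Section~\ref{sec:sp} is independent of it and proves Theorem~\ref{thm:sp}.
Section~\ref{sec:open} collects the questions that remain.

\section{Proof of Theorem~\ref{thm:hc}}\label{sec:hc}

We split the spanning trees according to an edge $e$ at~$r$.
Every tree avoiding~$e$ has a neighbor containing~$e$.
Because of this, we need Hamilton-connectedness only for the trees containing~$e$, and suitable Hamilton cycles suffice for the others.

\subsection{Joining paths and cycles}

We write $H\cprod K$ for the Cartesian product and $P_k$ for the path on $k$ vertices.
The copies of~$H$ in $H\cprod P_k$ are called \emph{layers}.
A \emph{grid} is a product of two paths.
A \emph{ladder} is a grid $P_2\cprod P_k$, and its layers are called \emph{rungs}.
We use three elementary facts.
\begin{enumerate}[label=(F\arabic*),leftmargin=12mm]
\item\label{F1} Running through a Hamilton path of~$H$ in successive layers, alternately forwards and backwards, gives a Hamilton path of $H\cprod P_k$, which we call a \emph{snake}.
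Hence, if a grid has an odd number of rows or of columns, then any two opposite corners are joined by a Hamilton path.
\item\label{F2} A grid with an even number of rows and at least two columns has a Hamilton cycle that contains the first row, the last row, the last column, and the edges of the first column between rows $2i-1$ and~$2i$ for all~$i$.
To see this, snake through the rows while avoiding the last column, and return along that column.
\item\label{F3} From any vertex of a ladder there is a Hamilton path that ends in the last rung.
To see this, walk to the first rung, return on the other side to the starting rung, and snake through the rest.
\end{enumerate}

Let $uv$ be an edge of a path or cycle, and let $Q$ be a path disjoint from it whose ends are adjacent to $u$ and~$v$, respectively.
To \emph{insert} $Q$ at~$uv$ means to replace $uv$ by the detour through~$Q$.
We insert a cycle by deleting one of its edges and inserting the resulting path.
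A vertex of a graph is \emph{free} if it is joined to every other vertex by a Hamilton path.

\begin{lemma}\label{lem:free}
Let the vertices of a graph $H$ be partitioned into $A$ and~$B$, and let $\pi\colon A\to B$ map every vertex to one of its neighbors.
Suppose that $H[A]$ has a Hamilton cycle, that every fiber $\pi^{-1}(b)$ is a clique that misses at least two vertices of~$A$, and that every vertex of $\pi(A)$ is free in~$H[B]$.
Then every vertex of~$A$ is free in~$H$.
\end{lemma}

\begin{proof}
Let $x\in A$ and $y\neq x$, and let $(x_0,\ldots,x_k)$ be a Hamilton cycle of~$H[A]$ with $x_0=x$.

{\bf Case (a):} $y\in B$.
It suffices to find a Hamilton path of~$H[A]$ from~$x$ to a vertex~$u$ with $\pi(u)\neq y$, since we can then continue through~$B$ from $\pi(u)$ to~$y$.
If $\pi(x_1)\ne y$ or $\pi(x_k)\ne y$, we follow the cycle.
Otherwise, there is a smallest $i\geq 2$ with $\pi(x_i)\neq y$.
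Then $x_{i-1}$ and $x_k$ lie in the same fiber, and we take the path $(x_0,\ldots,x_{i-1},x_k,x_{k-1},\ldots,x_i)$.

{\bf Case (b):} $y=x_j$.
The paths $(x_0,\ldots,x_{j-1})$ and $(x_k,\ldots,x_j)$ cover~$A$.
If $\pi(x_{j-1})\neq\pi(x_k)$, we connect them by a Hamilton path of~$H[B]$.
Otherwise, $x_{j-1}x_k$ is an edge, which connects them to a Hamilton path of~$H[A]$ from $x$ to~$y$.
Some edge of this path joins two different fibers, and there we insert a Hamilton path of~$H[B]$.
\end{proof}

\begin{lemma}\label{lem:prod}
Let $H$ be a graph with a Hamilton cycle, and let $K$ be a graph with a Hamilton path and at least two vertices.
\begin{enumerate}[label=(\roman*),leftmargin=10mm]
\item If $K$ is a path or has a Hamilton cycle, then every edge of $H\cprod K$ lies on a Hamilton cycle.
\item If $H$ is Hamilton-connected, then so is $H\cprod K$.
\end{enumerate}
\end{lemma}

\begin{proof}
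(i) Any chord $x_0x_j$ of a Hamilton cycle $(x_0,\ldots,x_k)$ lies on the Hamilton path $(x_1,\ldots,x_j,x_0,x_k,\ldots,x_{j+1})$.
Thus every edge of~$K$ lies on a Hamilton path, and we may assume that $K$ is a path.
Fix a Hamilton cycle~$Z$ of~$H$, and two consecutive layers whose union spans the given edge~$\varepsilon$.
The projection of~$\varepsilon$ to~$H$ is an edge or a vertex.
Choose a Hamilton path~$Q$ of~$H$ that contains this edge or ends at this vertex, and whose other edges belong to~$Z$.
The copies of~$Q$ in the two layers, joined at both ends, form a cycle through~$\varepsilon$.
In both layers it uses an edge of~$Z$ different from~$\varepsilon$.
So we can insert the copies of~$Z$ in the remaining layers one after the other, keeping~$\varepsilon$.

(ii) We may assume that $K=P_k$, and we use induction on~$k$, starting from~$H$ itself.
The vertices of the last layer are free by Lemma~\ref{lem:free}.
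Any two other vertices are joined by a Hamilton path of $H\cprod P_{k-1}$.
As $H$ has at least three vertices, layer $k-1$ contains an inner vertex of this path, and therefore one of its edges.
We insert the last layer at that edge.
\end{proof}

\subsection{Rooted graphs}

We regard two vertices joined by at least two edges as 2-connected.
A \emph{rooted graph} is a 2-connected multigraph~$G$ with a vertex~$r$ such that $G-r$ is simple.
The edges at~$r$ are the \emph{root edges}.
A spanning tree is \emph{planted} if it has exactly one root edge.
Such trees exist, because $G-r$ is connected.

For a connected multigraph~$G$, put $c(G):=|E(G)|-|V(G)|+1$, and let $\cP_r(G)$ be the flip graph under pivot-exchanges at vertices other than~$r$.
Exchanges take place within blocks.
Hence $\cP_r(G)$ is the Cartesian product of the graphs $\cP_r(K)$ for the blocks~$K$ containing~$r$ and the graphs $\cP(K)$ for the other blocks.
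If $K$ is a cycle through~$r$, then $\cP_r(K)$ is a path.

We will prove the following extension of Theorem~\ref{thm:hc}.

\begin{theorem}\label{thm:rooted}
Let $G$ be a rooted graph with $c(G)\geq 2$.
\begin{enumerate}[label=(\roman*),leftmargin=10mm]
\item $\cP_r(G)$ has a Hamilton cycle, and every edge incident with a planted tree lies on one.
\item If $c(G)\geq 3$, then every planted tree is free in $\cP_r(G)$.
If in addition $\deg r\geq 3$, then $\cP_r(G)$ is Hamilton-connected.
\end{enumerate}
\end{theorem}

Suppose that $G$ has at least three vertices.
Then $r$ has at least two neighbors that are not cut vertices of $G-r$.
This is clear if $G-r$ has no cut vertex, and otherwise every end block of $G-r$ contains such a neighbor.
A root edge $e=rv$ is \emph{reducible} if $v$ is such a neighbor and no edge is parallel to~$e$.

For a reducible edge~$e$, the contraction $G/e$ is a rooted graph with $c(G/e)=c(G)$, and its root has degree $\deg r+\deg v-2$.
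We view
\[
A:=\cP_r(G-e)\qquad\text{and}\qquad B:=\cP_r(G/e)
\]
as subgraphs of $\cP_r(G)$, on the trees avoiding~$e$ and the trees containing~$e$, respectively.
For $T\in A$, let $\pi(T)\in B$ arise by replacing the first edge of the $v$--$r$ path in~$T$ by~$e$.
This is a pivot-exchange at~$v$.

\begin{lemma}\label{lem:split}
For a reducible edge $e=rv$, the following hold.
\begin{enumerate}[label=(\roman*),leftm=10mm]
\item Every fiber of $\pi$ is a clique.
If $c(G)\geq 3$, it misses at least two vertices of~$A$.
\item If $v$ is a leaf of $b\in B$, then $b\in\pi(A)$, and at most one neighbor of~$b$ in~$B$ lies outside~$\pi(A)$.
\item If $b,b'\in\pi(A)$ are adjacent in~$B$, then they have preimages that are adjacent in~$A$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $b\in B$, let $U(b)$ be the vertex set of the component of $b-e$ that contains~$v$.
The preimages of~$b$ are the trees $b-e+f$, where $f\neq e$ joins $v$ to a vertex outside~$U(b)$.

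(i) Any two preimages differ in a pivot-exchange at~$v$.
Let $c(G)\geq 3$, so that $c(G-e)\geq 2$ and $|A|\geq 3$.
We may assume that $b$ has two preimages.
Their union contains a cycle through some edge~$h$ of $b-e$, as there are no parallel edges at~$v$.
Then $G-e-h$ is connected and has a cycle.
So it has at least two spanning trees, and none of them is a preimage of~$b$.

(ii) We have $U(b)=\{v\}$, so $b\in\pi(A)$.
Let $b'\notin\pi(A)$ be a neighbor of~$b$ in~$B$.
The exchange leading to~$b'$ adds an edge~$vw$.
It is not a pivot-exchange at the root of~$G/e$ only, so it is one at~$w$, and it removes the first edge of the $w$--$r$ path in~$b$.
Thus $U(b')$ consists of $v$ and the descendants of~$w$ in~$b$, including~$w$.
This set has to contain all neighbors of~$v$ other than~$r$.
At most one neighbor~$w$ has this property, and $vw$ is unique because $G-r$ is simple.

(iii) The forest $(b\cap b')-e$ has three components, one containing~$r$, one containing~$v$, and a third one.
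Each of $U(b)$ and $U(b')$ is the component of~$v$ or its union with the third component.
So these sets are nested, and there is an edge $f\neq e$ from~$v$ to a vertex outside both of them.
The trees $b-e+f$ and $b'-e+f$ differ in the same exchange as $b$ and~$b'$.
\end{proof}

Next we deal with parallel root edges $e$ and~$e'$.
Two trees that differ in the exchange $\{e,e'\}$ are called \emph{twins}.

\begin{lemma}\label{lem:twins}
Let $e,e'$ be parallel edges of a rooted graph~$G$ with at least three vertices.
If $\cP_r(G-e)$ has a Hamilton cycle, then any two twins with respect to $e,e'$ are joined by a Hamilton path of~$\cP_r(G)$.
If $\cP_r(G-e)$ is Hamilton-connected, then so is $\cP_r(G)$.
\end{lemma}

\begin{proof}
The multigraph $G-e$ is 2-connected.
Let $L$ be the set of its spanning trees that contain~$e'$; at least one tree lies outside~$L$.
In $\cP_r(G)$, each tree of~$L$ has two adjacent copies, namely itself and its twin.
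Every edge within~$L$ is repeated between the twins.
An edge from $T\in L$ to a tree outside~$L$ is a pivot-exchange at the non-root end of~$e'$, so it is available from both copies of~$T$.
Therefore, a path in $\cP_r(G-e)$ that ends outside~$L$ lifts to a path through all copies of its vertices, with a prescribed first copy: we visit the two copies of each tree consecutively.

If $x$ and $y$ are copies of different trees, we cut a Hamilton path between these trees at a vertex outside~$L$, and lift the two parts starting from $x$ and from~$y$.
If $x$ and $y$ are the two copies of~$T$, we lift the two arcs of a Hamilton cycle between~$T$ and a vertex outside~$L$, using only one copy of~$T$ for each arc.
\end{proof}

\subsection{Theta graphs}

\begin{lemma}\label{lem:theta}
Theorem~\ref{thm:rooted}\,(i) holds if $c(G)=2$.
\end{lemma}

\begin{proof}
The multigraph $G$ consists of three internally disjoint paths between two branch vertices.
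A spanning tree contains one of the paths, and it misses one edge, the \emph{gap}, on each of the other two.

{\bf Case (a):} $\deg r=3$.
A planted tree misses exactly two edges.
Both are root edges, and each can enter by exactly one permitted exchange.
So planted trees have degree~2, and it suffices to find one Hamilton cycle.

Let the paths have lengths $\ell_1,\ell_2,\ell_3$, and number their edges starting at the branch vertex other than~$r$.
For $\{i,j,k\}=\{1,2,3\}$, the trees containing path~$i$ form an $\ell_j\times\ell_k$ grid~$\Gamma_i$, whose coordinates are the gaps $g_j$ and~$g_k$.
A tree in~$\Gamma_i$ with $g_j=1$ is adjacent to the tree in~$\Gamma_j$ with $g_i=1$ and the same~$g_k$.

If at most one length is even, then by~\ref{F1} each $\Gamma_i$ has a Hamilton path from $(g_j,g_k)=(1,\ell_k)$ to $(\ell_j,1)$.
These three paths join up to a Hamilton cycle.
Now let $\ell_2$ and $\ell_3$ be even.
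Together, $\Gamma_1$ and $\Gamma_2$ form a grid with $\ell_3$ rows, and \ref{F2} gives a Hamilton cycle of it that contains the row $g_3=1$.
We cut $\Gamma_3$ into the ladders given by $g_2\in\{2i-1,2i\}$.
Each has a Hamilton path between its two vertices with $g_1=1$, which we insert at the corresponding edge of that row.

{\bf Case (b):} $\deg r=2$.
Number the edges of all three paths from the same branch vertex.
Let the path through~$r$ have the edges $h_1,\ldots,h_a$, with $r$ between $h_k$ and~$h_{k+1}$.
The other paths have lengths $p\geq q$, and $p\geq 2$ because $G-r$ is simple.
The trees missing~$h_i$ form a cycle~$Z_i$ of length $p+q$.
For $i\neq k$, corresponding trees in $Z_i$ and $Z_{i+1}$ are adjacent.
The planted trees are those of $Z_k\cup Z_{k+1}$, so by symmetry the given edge~$\varepsilon$ is incident with a tree of~$Z_{k+1}$.

The remaining trees form the grid $\Gamma=\{1,\ldots,p\}\times\{1,\ldots,q\}$.
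According to the position of their second gap, we denote the trees of~$Z_1$ by $(i,0)$ and $(0,j)$, and those of~$Z_a$ by $(i,q+1)$ and $(p+1,j)$, where $1\le i\le p$ and $1\le j\le q$.
With this notation, points at distance~1 are adjacent trees.
The cycle~$Z_1$ is completed by the edges $(1,0)(0,1)$ and $(p,0)(0,q)$, and $Z_a$ by $(1,q+1)(p+1,1)$ and $(p,q+1)(p+1,q)$.

We claim that some cycle with vertex set $Z_1\cup\Gamma$ contains the sides $i=p$ and $j=q$ of~$\Gamma$.
If $p$ or $q$ is odd, apply~\ref{F2} to $\{0,\ldots,p\}\times\{0,\ldots,q\}$ and skip the point~$(0,0)$.
If both are even, apply~\ref{F2} to~$\Gamma$, and insert all pairs $(2i-1,0),(2i,0)$ and $(0,2j-1),(0,2j)$.

We can insert $Z_a$ at any edge of these two sides.
After that, we insert $Z_2,\ldots,Z_k$ and $Z_{a-1},\ldots,Z_{k+1}$, each at an edge of the preceding cycle.
This is possible for~$Z_2$, because every tree in~$Z_1$ has only one neighbor in~$\Gamma$, so an edge of~$Z_1$ is in use.

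It remains to include~$\varepsilon$.
If $k+1<a$ or $q\geq 2$, then there are at least two choices for the edge of $Z_{k+1}$ that is deleted when this cycle is inserted, and these edges cover all its vertices.
As each of these vertices has exactly one neighbor outside~$Z_{k+1}$, one of the choices gives a Hamilton cycle through~$\varepsilon$.

Finally, let $k+1=a$ and $q=1$.
If $\varepsilon$ is one of the edges $(i,2)(i,1)$ or the edge $(1,2)(p+1,1)$, then again a suitable choice works.
All other edges incident with $Z_a$ lie on the cycle
\[
(1,1),(1,0),(0,1),(p,0),\ldots,(2,0),(2,1),\ldots,(p,1),(p+1,1),(p,2),\ldots,(1,2),
\]
into which we insert $Z_2,\ldots,Z_k$ as before.
\end{proof}

\subsection{Proofs of theorems}

\begin{proof}[Proof of Theorems~\ref{thm:rooted} and~\ref{thm:hc}]
Theorem~\ref{thm:hc} is a special case of Theorem~\ref{thm:rooted}\,(ii).
We prove Theorem~\ref{thm:rooted} by induction on the number of edges.
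By Lemma~\ref{lem:theta} we may assume $c(G)\geq 3$, and then (ii) implies~(i).
If $G$ has two vertices, then $\cP_r(G)$ is complete, so let $G$ have at least three vertices.

We first show that every reducible edge~$e$ has the following property.
\begin{enumerate}[label=$(\ast)$,leftmargin=10mm]
\item $A=\cP_r(G-e)$ has a Hamilton cycle.
If $\deg r\geq 3$, then every edge of~$A$ incident with a planted tree lies on a Hamilton cycle of~$A$.
\end{enumerate}
Call a block of $G-e$ nontrivial if it is not a single edge.
Since $G-r$ is connected, $r$ lies in only one block, and this block is nontrivial if $\deg r\geq 3$.
Every nontrivial block contributes a factor to~$A$.
By induction this factor has a Hamilton cycle, unless the block is a cycle through~$r$, in which case the factor is a path.
If there are at least two nontrivial blocks, then $(\ast)$ follows by repeated use of Lemma~\ref{lem:prod}\,(i).
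If there is only one, say~$K$, then $c(K)\geq 2$, and $(\ast)$ is statement~(i) for~$K$.

{\bf Case (a):} $\deg r=2$.
Both root edges are reducible, so a given planted tree avoids a reducible edge $e=rv$.
If $\deg v\geq 3$, then the root of $G/e$ has degree at least~3.
If $\deg v=2$, then all trees in $\pi(A)$ are planted in~$G/e$.
In both cases, the trees in $\pi(A)$ are free in~$B$ by induction.
The given tree is free by $(\ast)$, Lemma~\ref{lem:split}\,(i) and Lemma~\ref{lem:free}.

From now on $\deg r\geq 3$, and we seek a Hamilton path between two distinct trees $x$ and~$y$.
By Lemma~\ref{lem:twins} and the induction hypothesis~(i), we may assume that they are not twins.

{\bf Case (b):} There is a reducible edge.
For every reducible edge, $B$ is Hamilton-connected by induction, so all trees in~$A$ are free by Lemma~\ref{lem:free}.
We may therefore assume that $x$ and $y$ both contain all reducible edges.

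Fix a reducible edge $e=rv$ and a spanning tree~$S$ of $G-r-v$.
For each root edge $e'\neq e$, the tree $b=S+e+e'$ has $v$ as a leaf.
We can choose $e'$ so that $b\notin\{x,y\}$, as follows.
If $\deg r\geq 4$, there are at least three choices.
If $\deg r=3$ and two root edges are parallel, then the two choices are twins, whereas $x$ and $y$ are not.
If $\deg r=3$ and no root edges are parallel, then there is a second reducible edge, which lies in $x$ and~$y$, and we let $e'$ be the third root edge.

Take a Hamilton path of~$B$ from $x$ to~$y$.
It has $b$ as an inner vertex, so by Lemma~\ref{lem:split}\,(ii) it uses an edge $bb'$ with $b,b'\in\pi(A)$.
By Lemma~\ref{lem:split}\,(iii), there are adjacent preimages $T$ of~$b$ and $T'$ of~$b'$.
The only root edge of~$T$ is~$e'$.
Hence $(\ast)$ gives a Hamilton cycle of~$A$ through~$TT'$, and we insert it at~$bb'$.

{\bf Case (c):} There is no reducible edge.
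Then $r$ has two neighbors to each of which it is joined by at least two edges.
If $c(G)\geq 4$, we delete one of these edges and apply induction and Lemma~\ref{lem:twins}.

Let $c(G)=3$.
From $c(G)=c(G-r)+\deg r-1$ we see that $\deg r=4$ and that $G-r$ is a tree.
Its leaves are adjacent to~$r$, so it is a path $R=(h_1,\ldots,h_\ell)$, with root edges $e_1,e_2$ at its first vertex and $f_1,f_2$ at its last vertex.
For $i=1,2$, the trees containing~$e_i$ form the path
\[
R+e_i+f_1-h_1,\ \ldots,\ R+e_i+f_1-h_\ell,\ \ R+e_i,\ \ R+e_i+f_2-h_\ell,\ \ldots,\ R+e_i+f_2-h_1.
\]
These two paths form a ladder whose rungs are pairs of twins.
The only other trees are $a_1=R+f_1$ and $a_2=R+f_2$.
They are adjacent, $a_1$ is adjacent to both trees of the first rung, and $a_2$ to both trees of the last rung.

If $\{x,y\}=\{a_1,a_2\}$, we snake through the ladder.
If exactly one of $x,y$ lies in the ladder, we use~\ref{F3} to traverse the ladder from it to the appropriate end rung, and then visit $a_1$ and~$a_2$.
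If both lie in the ladder, they lie in different rungs.
We cut the ladder between them, apply~\ref{F3} to both parts, and connect the two paths through $a_1a_2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:blocks}]
The graph $\cP(G)$ is the product of the graphs $\cP(K)$ over all blocks~$K$.
By Theorem~\ref{thm:rooted}, every factor has a Hamilton path and one factor is Hamilton-connected, so Lemma~\ref{lem:prod}\,(ii) applies.
If $G$ has minimum degree at least~3, then an end block has at most one vertex of degree less than~3.
Such a block is not an edge, a cycle or a theta graph.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:triang}]
By Lemma~\ref{lem:prod}\,(ii) we may assume that $G$ is 2-connected.
The flip graph of a triangle is a triangle, so let $G$ have $n\geq 4$ vertices.
Let $G'$ be the dual multigraph, and let $r$ be its vertex for the outer face.
Two inner triangles of~$G$ share at most one edge, so $G'$ is a rooted graph.
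It satisfies $c(G')=n-1\geq 3$ and $\deg r\geq 3$, so $\cP_r(G')$ is Hamilton-connected.
The spanning trees of~$G'$ correspond to the complements of those of~$G$.
Each edge of $\cP_r(G')$ exchanges two sides of a triangular face of~$G$, and is therefore a \paf{}-exchange.
\end{proof}

\section{Proof of Theorem~\ref{thm:sp}}\label{sec:sp}

Edges on a common face of a block lie on a common face of the whole multigraph.
By~\ref{F1}, we can thus combine Gray codes for the blocks.
So we assume in this section that $G$ is a 2-connected multigraph embedded in the sphere.
Its faces are bounded by cycles.
A \emph{corner} is a pair of edges that are consecutive on the boundary of a face.
Exchanging the edges of a corner is a \paf{}-exchange, and $G$ and its dual have the same corners.

We carry four compatible Hamilton paths through the series-parallel decomposition.
This works unless two particular counts are both even.
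If that happens anywhere, the parity that stops the recursion gives a direct construction for all of~$G$.

\subsection{Networks and switches}

Consider a simple closed curve that meets $G$ in exactly two vertices $s,t$ and has edges of~$G$ on both sides.
It passes through two distinct faces $\alpha$ and~$\beta$.
The part~$N$ of~$G$ on one side of the curve is a \emph{network} with \emph{terminals} $s,t$ and \emph{sides} $\alpha,\beta$.

Let $C(N)$ be the set of spanning trees of~$N$.
Let $D(N)$ be the set of spanning forests of~$N$ with two components, one containing~$s$ and the other containing~$t$.
We regard both sets as graphs, in which two elements are adjacent if their symmetric difference is a corner of~$G$.

For $p\in\{s,t\}$ and $\gamma\in\{\alpha,\beta\}$, exactly one edge $e_{p\gamma}$ of~$N$ is incident with both $p$ and~$\gamma$.
A \emph{switch} at $(p,\gamma)$ is a pair $X\in C(N)$, $Y\in D(N)$ with $X=Y+e_{p\gamma}$.
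A switch always exists, since we can take for~$X$ any spanning tree that contains the $s$--$t$ path of~$N$ along~$\gamma$.
We call $N$ \emph{good} if one can choose a switch $(X_{p\gamma},Y_{p\gamma})$ at each of the four pairs $(p,\gamma)$ such that
\begin{enumerate}[leftmargin=10mm]
\item[(C)] for both terminals $p$, the graph $C(N)$ has a Hamilton path from $X_{p\alpha}$ to~$X_{p\beta}$;
\item[(D)] for both sides $\gamma$, the graph $D(N)$ has a Hamilton path from $Y_{s\gamma}$ to~$Y_{t\gamma}$.
\end{enumerate}
Paths with one vertex are allowed, so a single edge is good.

A \emph{series split} divides $N$ into two networks $N_1,N_2$ with sides $\alpha,\beta$ and with terminals $s,w$ and $w,t$, respectively.
A \emph{parallel split} divides $N$ into two networks with terminals $s,t$ that have one side in common.
We call a series split \emph{even} if $|C(N_1)|$ and $|C(N_2)|$ are both even, and a parallel split \emph{even} if $|D(N_1)|$ and $|D(N_2)|$ are both even.

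Passing to the dual and complementing edge sets interchanges terminals with sides, $C$ with~$D$, and series splits with parallel splits.
It preserves switches, goodness and evenness.
So it suffices to study series splits.
Writing $C_i=C(N_i)$ and $D_i=D(N_i)$, the vertex sets for such a split are
\[
C(N)=C_1\times C_2\qquad\text{and}\qquad D(N)=(D_1\times C_2)\cup(C_1\times D_2),
\]
and each of the three products contains the edges of the corresponding Cartesian product.
Moreover, if $(X^1,Y^1)$ and $(X^2,Y^2)$ are switches of $N_1$ and $N_2$ at the same pair $(w,\gamma)$, then
\begin{equation}\label{eq:join}
(Y^1,X^2)\text{ is adjacent to }(X^1,Y^2),
\end{equation}
because the two edges in which they differ form the corner of~$\gamma$ at~$w$.

\begin{lemma}\label{lem:good}
If $N$ has a split into two good networks that is not even, then $N$ is good.
\end{lemma}

\begin{proof}
We may assume that it is a series split.
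Superscripts 1 and 2 indicate the switches chosen for $N_1$ and~$N_2$.
For a side~$\gamma$, let $\gamma':=\gamma$ if $|D_1|$ is even, and let $\gamma'$ be the other side if $|D_1|$ is odd.
Define $\gamma''$ in the same way from~$|D_2|$.
We choose the following switches for~$N$:
\begin{align*}
X_{s\gamma}&:=(X^1_{s\gamma},X^2_{w\gamma'}), & Y_{s\gamma}&:=(Y^1_{s\gamma},X^2_{w\gamma'}),\\
X_{t\gamma}&:=(X^1_{w\gamma''},X^2_{t\gamma}), & Y_{t\gamma}&:=(X^1_{w\gamma''},Y^2_{t\gamma}).
\end{align*}

To verify~(D), fix a side~$\gamma$.
In $D_1\cprod C_2$, start a snake at $(Y^1_{w\gamma},X^2_{w\gamma})$.
Its first coordinate follows a Hamilton path of~$D_1$ to~$Y^1_{s\gamma}$, while its second coordinate runs back and forth along a Hamilton path of~$C_2$ between $X^2_{w\alpha}$ and~$X^2_{w\beta}$.
There are $|D_1|$ runs, so the snake ends at~$Y_{s\gamma}$.
Symmetrically, $C_1\cprod D_2$ has a snake from $(X^1_{w\gamma},Y^2_{w\gamma})$ to~$Y_{t\gamma}$.
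The two starting vertices are adjacent by~\eqref{eq:join}, which proves~(D).

To verify (C) for the terminal~$s$, consider the product of a Hamilton path of~$C_1$ from $X^1_{s\alpha}$ to~$X^1_{s\beta}$ and a Hamilton path of~$C_2$ from $X^2_{w\alpha}$ to~$X^2_{w\beta}$.
This is a spanning grid of~$C(N)$.
Since $\alpha'\neq\beta'$, the trees $X_{s\alpha}$ and $X_{s\beta}$ are diagonally opposite in it.
The split is not even, so \ref{F1} gives the required path.
The terminal~$t$ is symmetric.
\end{proof}

\subsection{Even splits}\label{sec:even}

The first result that we quote is a form of Kauffman's clock theorem.

\begin{theorem}[{\cite{Kau}, \cite[Thm.~3]{Pro}}]\label{thm:clock}
Let $K$ be a 2-connected plane multigraph, and let $\varphi$ be a face of~$K$.
The spanning trees of~$K$ can be ordered as a distributive lattice in which every cover relation exchanges two edges that are consecutive on the boundary of a face other than~$\varphi$.
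\end{theorem}

\begin{theorem}[\cite{PR}]\label{thm:prism}
If $L$ is the cover graph of a finite distributive lattice with at least two elements, then $L\cprod P_2$ has a Hamilton cycle.
\end{theorem}

\begin{lemma}\label{lem:prism}
Let $N$ be any network, and let $L$ be one of the graphs $C(N)$ and $D(N)$.
If $L$ has at least two vertices and $k$ is even, then $L\cprod P_k$ has a Hamilton cycle.
\end{lemma}

\begin{proof}
By duality, let $L=C(N)$.
For each 2-connected block~$K$ of~$N$, let $\varphi$ be the face of~$K$ that contains the edges outside~$N$.
As $G$ is 2-connected, all other faces of~$K$ are faces of~$G$.
Products of distributive lattices are distributive.
So by Theorem~\ref{thm:clock}, the graph~$L$ has a spanning subgraph that is the cover graph of a distributive lattice.

Theorem~\ref{thm:prism} gives a cycle through the first two layers of $L\cprod P_k$.
Place this cycle and its mirror image alternately in the layer pairs $\{1,2\},\{3,4\},\ldots$.
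Then layers $2i$ and $2i+1$ use the same nonempty set of edges of~$L$.
We join consecutive cycles at one such edge.
\end{proof}

\begin{lemma}\label{lem:even}
If some network of~$G$ has an even split into two good networks, then $G$ has a \paf{}-exchange Gray code.
\end{lemma}

\begin{proof}
We may assume that it is a series split $N_1,N_2$, and we keep the notation from above.
Let $N_0$ be the network formed by all other edges of~$G$.
It has terminals $s,t$ and sides $\alpha,\beta$.
The three networks are arranged in a ring, so the spanning trees of~$G$ are partitioned into the vertex sets of
\[
\Phi_0=D_0\cprod C_1\cprod C_2,\qquad
\Phi_1=C_0\cprod D_1\cprod C_2,\qquad
\Phi_2=C_0\cprod C_1\cprod D_2.
\]
Let $(X^0,Y^0)$ be a switch of~$N_0$ at $(s,\alpha)$.
Let $Q$ be a Hamilton path of~$C_2$ with $X^2_{w\alpha}$ as one end.
It has an even number of vertices.

We claim that $\Phi_1$ has a Hamilton path from $(X^0,Y^1_{s\alpha},U)$ to $(W,Y^1_{w\alpha},X^2_{w\alpha})$ for some $U\in C_2$ and $W\in C_0$.
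We use a Hamilton path of~$D_1$ between $Y^1_{s\alpha}$ and~$Y^1_{w\alpha}$ to order the layers.
If $|C_0|=1$, we take the snake along~$Q$ that starts at the desired last vertex.
Otherwise, $C_0\cprod Q$ has a Hamilton cycle by Lemma~\ref{lem:prism}.
As $X^2_{w\alpha}$ is an end of~$Q$, this cycle contains an edge from $(X^0,X^2_{w\alpha})$ to another vertex with second coordinate~$X^2_{w\alpha}$.
We delete this edge and snake along the resulting path, starting at $(X^0,Y^1_{s\alpha},X^2_{w\alpha})$.
This proves the claim.

By~\eqref{eq:join} and its analogue at~$s$, the two ends of our path are adjacent to
\[
(Y^0,X^1_{s\alpha},U)\in\Phi_0\qquad\text{and}\qquad(W,X^1_{w\alpha},Y^2_{w\alpha})\in\Phi_2.
\]
It remains to find Hamilton paths of $\Phi_0$ and $\Phi_2$ that start at these vertices.

Both $C_1\cprod C_2$ and $C_1\cprod D_2$ have Hamilton paths with an even number of vertices.
If $|D_0|\geq 2$, then $\Phi_0$ has a Hamilton cycle by Lemma~\ref{lem:prism}.
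If $|D_0|=1$, it has one by~\ref{F2}, because $|C_1|$ and $|C_2|$ are even.
If $|C_0|\geq 2$, then $\Phi_2$ has a Hamilton cycle by Lemma~\ref{lem:prism}.
If $|C_0|=1$, we use a snake in~$\Phi_2$, which is possible because $X^1_{w\alpha}$ and $Y^2_{w\alpha}$ are ends of Hamilton paths of $C_1$ and~$D_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sp}]
Let $G$ be 2-connected and series-parallel.
Every network~$N$ of~$G$ with at least two edges has a split.
Indeed, adding an edge between its terminals $s,t$ gives a 2-connected minor of~$G$.
By Duffin's theorem~\cite{Duf}, $N$ is therefore a series or parallel composition of two smaller two-terminal multigraphs.
In the first case, a cut vertex of~$N$ separates $s$ from~$t$; it lies on both sides of~$N$ and defines a series split.
In the second case, a face between two of the parallel parts contains $s$ and~$t$, and a curve through it defines a parallel split.

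Choose an edge~$e$, and split the network $N=G-e$ repeatedly until only single edges remain.
Suppose that an even split occurs, and take one whose network has the fewest edges.
Its two parts are good by Lemma~\ref{lem:good}, so Lemma~\ref{lem:even} applies.

If no even split occurs, then $N$ is good by Lemma~\ref{lem:good}.
The spanning trees of~$G$ are the trees in~$C(N)$ and the trees $Y+e$ with $Y\in D(N)$.
We list $C(N)$ so as to end at~$X_{s\alpha}$, and then list $D(N)$ starting at~$Y_{s\alpha}$.
The step from $X_{s\alpha}$ to $Y_{s\alpha}+e$ exchanges the edges of the corner $\{e_{s\alpha},e\}$.
\end{proof}

\begin{remark}
Lemma~\ref{lem:even} does not require $G$ to be series-parallel.
For example, two parallel paths of length~2 that bound a face form an even split into good networks.
Hence Problem~\ref{prob:paf} has a positive answer for every 2-connected plane graph with a face of length~4 in which two opposite vertices have degree~2.
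\end{remark}

\section{Open problems}\label{sec:open}

The main remaining question is Problem~\ref{prob:paf} for arbitrary plane graphs.
The method of Section~\ref{sec:sp} depends on separations of order two, so 3-connected graphs with both large degrees and long faces need a new idea.
For series-parallel graphs, we do not know whether the Gray code of Theorem~\ref{thm:sp} can always be made cyclic, as the experiments in~\cite{BM} suggest in the outerplane case.

Corollary~\ref{cor:blocks} leaves out the graphs whose blocks are edges, cycles and theta graphs.
If no theta graph occurs, then $\cP(G)$ is a product of cycles, and its Hamilton paths are described by a theorem of Chen and Quimpo~\cite{CQ}.
We have not determined whether $\cP(G)$ is Hamilton-connected for every theta graph~$G$ when pivot-exchanges at all vertices are permitted.
By Lemma~\ref{lem:prod}\,(ii), a positive answer would complete the solution of Problem~\ref{prob:hc}.

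Finally, can the listings of Theorems~\ref{thm:hc} and~\ref{thm:sp} be generated with polynomial delay and in polynomial space?

\end{document}
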